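\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lr}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ph}{\textup{\textbf{(h)}}}
\newcommand{\Peh}{\textup{\textbf{(eh)}}}
\newcommand{\Pdef}{\textup{\textbf{(def)}}}
\newcommand{\Pzdef}{\textup{\textbf{($\emptyset$-def)}}}

\title{Elementary henselianity and definable valuations:\\ a short proof}
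\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anscombe and Jahnke determined the implications between four conditions on the existence of (definable) henselian valuations in characteristic zero. We give a short proof of their theorem. It rests on one criterion for removing parameters, valid in every characteristic, and one construction by Zorn's Lemma, which supplies all the counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

Call a field \emph{henselian} if it carries a nontrivial henselian valuation. Since the work of Prestel and Ziegler (\cite{PZ78}) it has been known that this property is not preserved under elementary equivalence in the language of rings $\Lr$, even if real closed fields are set aside. Fields which are elementarily equivalent to a henselian field are called \emph{$t$-henselian}. Henselianity does transfer when it is witnessed by a valuation ring that is $\Lr$-definable without parameters. The existence of such definitions, with or without parameters, is studied in \cite{Hon14}, \cite{JK15}, \cite{JK17} and \cite{KRS24}, among others; see \cite{FJ17} for a survey.

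In \cite{AJ18}, Anscombe and Jahnke compare the following conditions on a field $K$:
\begin{itemize}
\item[] \Ph\quad $K$ is henselian;
\item[] \Peh\quad $K$ is \emph{elementarily henselian}, that is, every field $L\equiv K$ is henselian;
\item[] \Pdef\quad some nontrivial henselian valuation ring of $K$ is $\Lr$-definable with parameters;
\item[] \Pzdef\quad some nontrivial henselian valuation ring of $K$ is $\Lr$-definable without parameters.
\end{itemize}
Every field satisfies the implications
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\Pzdef\ar@{=>}[d]\ar@{=>}[r] & \Peh\ar@{=>}[d]\\
\Pdef\ar@{=>}[r] & \Ph
}}
\end{equation}
A diagram of this kind is the \emph{complete picture} for a class of fields if the implications valid throughout the class are exactly those obtained by following its arrows.

Let $\KK_0$ be the class of fields of characteristic zero. For $p$ a prime or zero, let $\KK_{0,p}$ consist of those $K\in\KK_0$ which are not algebraically closed and whose canonical henselian valuation $v_K$ (see Section~\ref{sec:canonical}) has residue characteristic $p$. We prove the main theorem of \cite{AJ18}:

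\begin{theorem}[Anscombe--Jahnke]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(A)] The complete picture for $\KK_{0,0}$ is
\[\Pzdef\iff\Peh\implies\Pdef\implies\Ph.\]
\item[(B)] For every prime $p$, the complete picture for $\KK_{0,p}$ is
\[\Pzdef\iff\Pdef\implies\Peh\iff\Ph.\]
\item[(C)] The complete picture for $\KK_0$ is \eqref{eq:square}.
\end{enumerate}
\end{theorem}

The exclusion of algebraically closed fields is tacit in the 2015 preprint of \cite{AJ18}. It affects only (A), and there it is necessary. Indeed, an algebraically closed field of characteristic zero has trivial canonical henselian valuation and satisfies \Peh, but it fails \Pdef\ by strong minimality.

The original proof of (A) relies on Theorems A and B of \cite{JK17} and on two examples from that paper. The proof of (B) also uses the uniform definability of canonical $q$-henselian valuations (\cite{JK15}), applied across a family of finite extensions. Its counterexample is built from a projective limit of Galois-theoretically constructed fields, whose defect has to be controlled. The later results of \cite{KRS24} and \cite{AHJKN26} characterize definability in further classes of fields, but still draw on \cite{JK17} or \cite{JK15}.

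None of these ingredients is needed here. Beyond textbook material, we use only the Ax--Kochen/Ershov principles of Facts~\ref{fact:AKE} and~\ref{fact:tame}, both of which the original proof also uses. The elimination of parameters in (A) and in (B) is carried out once, in the following form, which we have not found in the literature.

\begin{theorem}\label{thm:criterion}
A field of arbitrary characteristic which is not separably closed satisfies \Pzdef\ if and only if it satisfies both \Pdef\ and \Peh.
\end{theorem}

The paper proceeds as follows. Subsection~\ref{sec:prelim} lists the results we quote and the ideas we borrow. In Section~\ref{sec:canonical} we characterize \Peh\ and deduce that it always holds in $\KK_{0,p}$ for $p$ prime. In Section~\ref{sec:implications} we prove Theorem~\ref{thm:criterion} and show that \Peh\ implies \Pdef\ in $\KK_{0,0}$. Section~\ref{sec:construction} constructs non-henselian $t$-henselian fields. Section~\ref{sec:examples} derives the counterexamples from them and completes the proof of Theorem~\ref{thm:main}.

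\subsection{Preliminaries and earlier work}\label{sec:prelim}

We write $\OO_v$, $\mm_v$, $Kv$ and $vK$ for the valuation ring, maximal ideal, residue field and value group of $(K,v)$, and we identify valuations having the same ring. Coarsenings and refinements need not be proper. If $u$ is a valuation on $Kw$, then $u\circ w$ denotes the composite valuation on $K$. An extension of valued fields is \emph{immediate} if it enlarges neither value group nor residue field. A valued field is \emph{algebraically maximal} if it has no proper immediate algebraic extension.

The following facts from \cite{EP05} are used freely.
\begin{itemize}
\item The subrings of $K$ containing $\OO_v$ are valuation rings and form a chain.
\item A composite $u\circ w$ is henselian if and only if $u$ and $w$ are. In particular, coarsenings of henselian valuations are henselian.
\item A finite extension $(L,w)/(K,v)$ satisfies $(wL:vK)[Lw:Kv]\leq[L:K]$, with equality if $v$ is henselian of residue characteristic zero.
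\item The henselization is an immediate algebraic extension. Hence algebraically maximal fields are henselian.
\end{itemize}
From model theory we use the Omitting Types Theorem and Beth's Definability Theorem (see \cite{Hod93}), and the fact that the theory of nontrivial divisible ordered abelian groups is complete and model complete. We also need the following two results.

\begin{fact}[Ax--Kochen, Ershov; see {\cite[Theorem 4.6.4]{PD11}}]\label{fact:AKE}
Two henselian valued fields of residue characteristic zero are elementarily equivalent if their residue fields are elementarily equivalent and their value groups are elementarily equivalent.
\end{fact}

\begin{fact}[Kuhlmann, {\cite[Theorems 1.4 and 3.2]{Kuh16}}]\label{fact:tame}
Let $(K,v)\subseteq(L,w)$ be algebraically maximal valued fields with perfect residue fields and nontrivial divisible value groups. If $Kv\preceq Lw$, then $(K,v)\preceq(L,w)$.
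\end{fact}

Here Theorem 3.2 of \cite{Kuh16} says that both fields are tame, and Theorem 1.4 is the Ax--Kochen/Ershov principle for elementary extensions of tame fields. Its hypothesis $vK\preceq wL$ holds by model completeness.

Three ideas below come from \cite{AJ18}: to exploit \Peh\ by omitting types, to remove parameters by taking unions or intersections of definable families of valuation rings, and to refute definability by extending one valuation elementarily in two ways. Lemma~\ref{lem:robinson} is a special case of a result of \cite{JK17}; we prove it directly with Julia Robinson's formula, in the spirit of \cite{Hon14}. The use of Beth's theorem in Proposition~\ref{prp:eh.def} follows a pattern found in \cite{KRS24} and \cite{AHJKN26}, and a related argument appears in \cite[Proposition 5.5]{FJ15}. Chains of valuations which satisfy Hensel's Lemma in ever larger degrees, without being henselian, go back to \cite{PZ78} and were refined in \cite{FJ15} and \cite{AJ18}. We obtain such a chain in a different way, using the classical device of a field which is maximal subject to omitting given elements.

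\section{Henselian valuations and their maximal ideals}\label{sec:canonical}

The \emph{canonical henselian valuation} $v_K$ is the coarsest henselian valuation on $K$ with separably closed residue field, if there is any such valuation. Otherwise it is the finest henselian valuation on $K$.

\begin{fact}[{\cite[\S4.4]{EP05}}]\label{fact:canonical}\leavevmode
\begin{enumerate}
\item A henselian valuation on $K$ refines $v_K$ if its residue field is separably closed, and coarsens $v_K$ otherwise.
\item If $Kv_K$ is not separably closed, then it is not henselian.
\item If $K$ is henselian and not separably closed, then $v_K$ is nontrivial.
\end{enumerate}
\end{fact}

We recall the standard comparability argument, because we need it with only one of the two valuations assumed henselian.

\begin{lemma}\label{lem:compare}
Let $v$ and $w$ be valuations on $K$. If $v$ is henselian and $Kw$ is not separably closed, then $v$ and $w$ are comparable.
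\end{lemma}

\begin{proof}
Suppose not. By weak approximation (\cite[Theorem 3.2.7]{EP05}), the map $\OO_v\cap\OO_w\to Kv\times Kw$ is surjective. So there is a monic $f$ over $\OO_v\cap\OO_w$, of some degree $d\geq2$, which reduces to an irreducible polynomial over $Kw$ and to $X^d-X^{d-1}$ over $Kv$. By Hensel's Lemma, $f$ has a root in $K$. This root is integral over $\OO_w$, so it reduces to a root in $Kw$, a contradiction.
\end{proof}

For a field $K$, put
\[M(K):=\bigcup\{\mm_v\mid v\text{ a henselian valuation on }K\}.\]
Thus $K$ is henselian if and only if $M(K)\neq\{0\}$. The key observation is that this set is type-definable, uniformly in $K$.

\begin{lemma}\label{lem:type}
There is a set $\pi(x)$ of parameter-free $\Lr$-formulas whose set of realisations in any field $K$ is $M(K)$.
\end{lemma}

\begin{proof}
Let $T$ be the theory of henselian valued fields. Let $\pi(x)$ consist of all $\Lr$-formulas which follow from $T$ together with `$x\in\mm$'. Every element of $M(K)$ realises $\pi$.

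Conversely, let $a\in K$ realise $\pi$. Then $T\cup\{a\in\mm\}$ is consistent with the elementary diagram of the field $K$. Otherwise it would refute some $\chi(a,b)$ in that diagram, and $\forall y\,\neg\chi(x,y)$ would belong to $\pi$. So there are a field $L\succeq K$ and a henselian valuation $w$ on $L$ with $a\in\mm_w$. Since $K$ is relatively algebraically closed in $L$, the restriction of $w$ to $K$ satisfies Hensel's Lemma. Hence $a\in M(K)$.
\end{proof}

\begin{proposition}\label{prp:eh}
A field $K$ satisfies \Peh\ if and only if $M(K)\setminus\{0\}$ contains a nonempty $\emptyset$-definable set.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:type}, \Peh\ says that every model of $\mathrm{Th}(K)$ realises $\pi(x)\cup\{x\neq0\}$. By the Omitting Types Theorem, and since $\mathrm{Th}(K)$ is complete, this holds if and only if some formula $\psi(x)$ with $\psi(K)\neq\emptyset$ implies this partial type modulo $\mathrm{Th}(K)$. The latter means that $\psi(K)\subseteq M(K)\setminus\{0\}$.
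\end{proof}

\begin{corollary}\label{cor:mixed}
If $p$ is prime, then every $K\in\KK_{0,p}$ satisfies \Peh.
\end{corollary}

\begin{proof}
Take the set $\{p\}$.
\end{proof}

\section{The implications}\label{sec:implications}

\subsection{`Definable' and `elementarily henselian' imply `$\emptyset$-definable'}

We consider the conjugates of a definable valuation ring. If they are bounded, we define a ring above all of them. If they are unbounded, \Peh\ lets us define a henselian ring below all of them. For $A,B\subseteq K$ we write $A\cdot B:=\{xy\mid x\in A,\ y\in B\}$; no sums are taken.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One direction is contained in \eqref{eq:square}. For the other, let $K$ satisfy \Pdef\ and \Peh. The hypotheses pass to elementary extensions and the conclusion depends only on $\mathrm{Th}(K)$, so we may assume that $K$ is $\aleph_0$-saturated.

Choose a formula $\phi(x;y)$ and a tuple $c$ such that $R:=\phi(K;c)$ is a nontrivial henselian valuation ring. Write $R_b:=\phi(K;b)$ for any tuple $b$. Call $R_b$ a \emph{conjugate} of $R$ if $b$ realises $\mathrm{tp}(c)$. In that case $(K,R_b)\equiv(K,R)$. It suffices to find a $\emptyset$-definable proper subring of $K$ which contains a henselian valuation ring of $K$.

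\smallskip\noindent\textbf{Case 1:} \emph{Some proper subring of $K$ contains all conjugates.}
Fix $a\in K$ outside this subring. Every $b$ realising $\mathrm{tp}(c)$ satisfies the condition
\[R_b\text{ is a subring of $K$ and }a\notin R\cdot R_b,\]
which is first order with parameters $a,c$. By saturation, a single formula $\psi(y)\in\mathrm{tp}(c)$ already implies this condition. The set
\[S:=\bigcup_{K\models\psi(b)}R_b\]
is $\emptyset$-definable, contains $R$ and is closed under squaring, and $a\notin R\cdot S$.

As $R$ is a valuation ring, the $R$-modules $Rs$ with $s\in S$ form a chain, so their union $R\cdot S$ is an $R$-module. It is also closed under multiplication: if $s,s'\in S$ and $Rs'\subseteq Rs$, then $(Rs)\cdot(Rs')\subseteq Rs^2\subseteq R\cdot S$. Thus $R\cdot S$ is a ring containing $S$, and therefore
\[S\cdot S\subseteq R\cdot S\subseteq S\cdot S.\]
So $S\cdot S$ is a $\emptyset$-definable ring which contains $R$ and omits $a$.

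\smallskip\noindent\textbf{Case 2:} \emph{No proper subring of $K$ contains all conjugates.}
If the residue field of $R$ were separably closed, Fact~\ref{fact:canonical} would place all conjugates inside $\OO_{v_K}\neq K$. So this residue field has a separable extension of some degree $d\geq2$. All conjugates then contain $\OO_{v_K}$, so they form a chain. Their union is a ring, and hence equals $K$.

Proposition~\ref{prp:eh} gives a nonempty $\emptyset$-definable set $X\subseteq M(K)\setminus\{0\}$. Some conjugate meets $X^{-1}:=\{x^{-1}\mid x\in X\}$. Since $X^{-1}$ is $\emptyset$-definable, $R$ meets it too. Let $\mathcal F$ be the family of all $R_b$ such that
\begin{enumerate}
\item[(i)] $R_b$ is a valuation ring of $K$,
\item[(ii)] its residue field has a separable extension of degree $d$, and
\item[(iii)] $R_b$ meets $X^{-1}$.
\end{enumerate}
These conditions on $b$ are first order without parameters, and $R\in\mathcal F$. So $\bigcap\mathcal F$ is a $\emptyset$-definable proper subring of $K$.

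It remains to show that each $R_b\in\mathcal F$ contains $\OO_{v_K}$. Pick $x\in X$ with $x^{-1}\in R_b$, and a henselian valuation $v$ with $x\in\mm_v$. By (ii) and Lemma~\ref{lem:compare}, $R_b$ and $\OO_v$ are comparable. As $x^{-1}\notin\OO_v$, we get $\OO_v\subseteq R_b$. So $R_b$ is henselian, and $\OO_{v_K}\subseteq R_b$ by (ii) and Fact~\ref{fact:canonical}(1).
\end{proof}

\subsection{`Elementarily henselian' implies `definable' in equicharacteristic zero}

\begin{lemma}\label{lem:robinson}
If $K$ has a henselian valuation $v$ of residue characteristic zero whose value group is not divisible, then $K$ satisfies \Pdef.
\end{lemma}

\begin{proof}
Choose a prime $\ell$ and $t\in\mm_v\setminus\{0\}$ with $v(t)\notin\ell\, vK$. For $x\in K^\times$ we have $v(tx^\ell)\notin\ell\, vK$, and in particular $v(tx^\ell)\neq0$. If this value is positive, then $1+tx^\ell$ is an $\ell$-th power by Hensel's Lemma. If it is negative, then it equals $v(1+tx^\ell)$, so $1+tx^\ell$ is not an $\ell$-th power. Hence
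\[I:=\{x\in K\mid \exists z\ (1+tx^\ell=z^\ell)\}=\{x\in K\mid v(tx^\ell)>0\}\]
is a definable $\OO_v$-module which contains $1$ but not $t^{-1}$. The definable ring $\{y\in K\mid yI\subseteq I\}$ therefore contains $\OO_v$ and omits $t^{-1}$.
\end{proof}

\begin{proposition}\label{prp:eh.def}
In $\KK_{0,0}$, \Peh\ implies \Pdef.
\end{proposition}

\begin{proof}
Let $K\in\KK_{0,0}$ satisfy \Peh, so that $v:=v_K$ is nontrivial. By Lemma~\ref{lem:robinson} we may assume that $vK$ is divisible. Then every finite extension of $K$ has the same degree as its residue field extension. As $K$ is not algebraically closed, neither is $Kv$. By Fact~\ref{fact:canonical}(2), $Kv$ is not henselian.

We claim that $v$ is $\emptyset$-definable. If not, Beth's theorem yields a field $L$ with valuations $v_1\neq v_2$ such that $(L,v_1)\equiv(K,v)\equiv(L,v_2)$. By Lemma~\ref{lem:compare} they are comparable, say $\OO_{v_1}\subsetneq\OO_{v_2}$. Then $v_1$ induces a henselian valuation on $Lv_2$. Its residue field is $Lv_1\equiv Kv$. Its value group is a nontrivial convex subgroup of $v_1L$, and so is divisible. Fact~\ref{fact:AKE} now gives $K\equiv Lv_2$. But $Lv_2\equiv Kv$, which contradicts \Peh.
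\end{proof}

\section{Non-henselian $t$-henselian fields}\label{sec:construction}

This section provides the fields behind all of our counterexamples.

\begin{proposition}\label{prp:construction}
Let $p$ be a prime or zero, and let $\Gamma$ be $\ZZ$ or $\QQ$. There are fields $k\preceq k^*$ of characteristic $p$ and a nontrivial valuation $u$ on $k^*$ such that
\begin{enumerate}
\item $k$ is neither henselian nor separably closed,
\item $(k^*,u)$ is algebraically maximal and has residue characteristic $p$,
\item $uk^*$ is divisible if and only if $\Gamma=\QQ$, and in that case $k$ is perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
Order $G:=\bigoplus_{i<\omega}\Gamma e_i$ by calling a nonzero element positive if its last nonzero coefficient is positive. The subgroups $G_n:=\bigoplus_{i<n}\Gamma e_i$ are convex, their union is $G$, and $G/G_n\cong G$. Let $k_0$ be the prime field of characteristic $p$. Let $F:=k_0(t^G)$ be the fraction field of the group ring of $G$ over $k_0$, with the valuation
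\[v\Big(\sum a_gt^g\Big):=\min\{g\mid a_g\neq0\}.\]
It has value group $G$ and residue field $k_0$. On any immediate extension $(E,v)$ of $(F,v)$, let $v_n$ be the coarsening of $v$ with value group $G/G_n$. The rings $\OO_{v_n}$ increase to $E$, and $t_n:=t^{e_n}$ lies in $\mm_{v_n}$.

For each $n$ fix a prime $q_n>n$ different from $p$. Call an immediate algebraic extension $(E,v)$ of $(F,v)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
\text{for every $n$, the residue of $1+t_n$ is not a $q_n$-th power in $Ev_{n+1}$.}
\end{equation}
The field $F$ is admissible. Indeed, $Fv_{n+1}=k_0(t^{G_{n+1}})$ is a union of rational function fields $k_0(t^{G_n})(s)$ with $s^m=t_n$ for some $m\geq 1$. The roots of the polynomial $1+s^m$ have multiplicity $1$ or a power of $p$, which is not divisible by $q_n$.

The union of a chain of admissible extensions is admissible. By Zorn's Lemma, let $(k,v)$ be a maximal admissible extension. Let
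\[(k^*,u):=\prod_{n<\omega}(k,v_n)\Big/\mathcal U\]
for a nonprincipal ultrafilter $\mathcal U$. Then $k\preceq k^*$, the residue characteristic of $u$ is $p$, and $uk^*$ is an ultrapower of $G$. If $\Gamma=\QQ$ then $F$ is perfect, and so is its algebraic extension $k$. This gives (3).

\smallskip\noindent\textbf{Proof of (1).}
By \eqref{eq:admissible}, $1+t_n$ is not a $q_n$-th power in $k$. So $k$ is not separably closed and no $v_n$ is henselian. Also by \eqref{eq:admissible}, no $kv_{n+1}$ is separably closed. By Lemma~\ref{lem:compare}, a henselian valuation on $k$ is comparable with every $v_{n+1}$. It cannot refine any of them, since they are not henselian. So it coarsens all of them, and is trivial.

\smallskip\noindent\textbf{Claim.} \emph{$(k,v_n)$ has no proper immediate extension of degree at most $n$.}

Let $(E,w)$ be an immediate extension of $(k,v_n)$ of degree at most $n$. Compose $w$ with the valuation which $v$ induces on $Ew=kv_n$. The result extends $v$ and has residue field $k_0$. Its value group has the convex subgroup $G_n$ with quotient $wE=G/G_n$, and so equals $G$. We have thus made $E$ an immediate extension of $(k,v)$ on which $v_n=w$.

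We check that $E$ is admissible. For $m<n$, the equality $Ev_n=kv_n$ gives $Ev_{m+1}=kv_{m+1}$. For $m\geq n$, the degree $d:=[Ev_{m+1}:kv_{m+1}]$ satisfies $d\leq n<q_m$. If the residue $a$ of $1+t_m$ were a $q_m$-th power in $Ev_{m+1}$, then so would be its norm $a^d$ in $kv_{m+1}$. As $d$ is prime to $q_m$, the element $a$ would be a $q_m$-th power in $kv_{m+1}$, which it is not. So $E$ is admissible, and $E=k$ by maximality. This proves the claim.

\smallskip\noindent\textbf{Proof of (2).}
Take a monic polynomial of degree at most $n$ over the valuation ring of $(k,v_n)$. A simple root of its reduction lifts to a root $\alpha$ in the henselization. Then $k(\alpha)$ is an immediate extension of degree at most $n$, so $\alpha\in k$ by the claim. By \L o\'s's Theorem, $u$ is henselian.

Now let $E/k^*$ have finite degree $d>1$. Choosing representatives for its structure constants, we write $E$ as an ultraproduct of extensions $E_n/k$ of degree $d$. Extend $v_n$ to a valuation $w_n$ on $E_n$. By the claim, $w_n$ is not an immediate extension of $v_n$ when $n\geq d$. By \L o\'s's Theorem, the ultraproduct of the $w_n$ is not an immediate extension of $u$. As $u$ is henselian, it has no other extension to $E$.
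\end{proof}

\section{The non-implications}\label{sec:examples}

\subsection{`Definable' does not imply `elementarily henselian'}

\begin{example}\label{ex:def}
Apply Proposition~\ref{prp:construction} with $p=0$ and $\Gamma=\ZZ$. The field $k^*$ satisfies \Pdef\ by Lemma~\ref{lem:robinson}. Since $k^*\equiv k$, it fails \Peh\ and is not algebraically closed. By Corollary~\ref{cor:mixed}, it lies in $\KK_{0,0}$.
\end{example}

\subsection{`Henselian' does not imply `definable'}

We treat all residue characteristics together. The following name for the fields in Fact~\ref{fact:tame} is adapted from \cite{AJ18}.

\begin{definition}
A valued field is \emph{divisible-tame} if it is algebraically maximal, its residue field is perfect, and its value group is nontrivial and divisible.
\end{definition}

We need two standard observations.

\begin{lemma}\label{lem:dt}\leavevmode
\begin{enumerate}
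\item If $(K,w)$ and $(Kw,u)$ are divisible-tame, then so is $(K,u\circ w)$.
\item Let $(F,v)$ be nontrivially valued and let $k\supseteq Fv$ be a perfect field. Then $(F,v)$ has a divisible-tame extension whose residue field is $k$ and whose value group is the divisible hull of $vF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions on residue field and value group are clear. Let $E$ be an immediate algebraic extension of $(K,u\circ w)$. Decompose its valuation as $u'\circ w'$ along the convex subgroup $u(Kw)$. Then $(Ew',u')$ is an immediate algebraic extension of $(Kw,u)$, so $Ew'=Kw$. Hence $(E,w')$ is an immediate extension of $(K,w)$, so $E=K$.

(2) Adjoin the elements of $k$ to the residue field one at a time. For a transcendental element use the Gauss extension, and for an algebraic one adjoin a root of a monic lift of its minimal polynomial. Neither step changes the value group. Then pass to a maximal algebraic extension with residue field $k$, which is algebraically maximal. Its value group is divisible: if the value of $a$ were not divisible by a prime $\ell$, adjoining an $\ell$-th root of $a$ would give ramification index $\ell$, and hence no residue field extension.
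\end{proof}

\begin{proposition}\label{prp:nodef}
For $p$ a prime or zero, some $K\in\KK_{0,p}$ satisfies \Ph\ but not \Pdef.
\end{proposition}

\begin{proof}
Take $k\preceq k^*$ and $u$ from Proposition~\ref{prp:construction} with $\Gamma=\QQ$. As $k^*$ is perfect, so is $k^*u$, and thus $(k^*,u)$ is divisible-tame. Apply Lemma~\ref{lem:dt}(2) to the $s$-adic valuation on $k^*(s)$. This gives a divisible-tame field $(k',v)$ with $v$ trivial on $k^*\subseteq k'$ and with residue field $k^*$. By Lemma~\ref{lem:dt}(1), $(k',u\circ v)$ is a divisible-tame extension of $(k^*,u)$, and it has the same residue field. By Fact~\ref{fact:tame},
\[k\preceq k^*\preceq k'.\]
In particular, $k'$ is perfect.

Next apply Lemma~\ref{lem:dt}(2) to the $p$-adic valuation on $\QQ$, or to the $s$-adic valuation on $\QQ(s)$ if $p=0$. We obtain a divisible-tame field $(K,w)$ of characteristic zero with $Kw=k$ and $wK=\QQ$. Since $k$ is not separably closed, $K$ is not algebraically closed, and every henselian valuation on $K$ is comparable with $w$. But $w$ has no proper nontrivial coarsening, as $wK=\QQ$. It has no proper henselian refinement, as $k$ is not henselian. So $w$ is the only nontrivial henselian valuation on $K$. Thus $v_K=w$ and $K\in\KK_{0,p}$.

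Finally, let $(K',w')$ be a divisible-tame extension of $(K,w)$ with residue field $k'$, and put $w'':=v\circ w'$. Then $w''\neq w'$, and $w''$ is divisible-tame with residue field $k^*$. It also extends $w$, because $v$ is trivial on $k$. Both $k'$ and $k^*$ are elementary extensions of $k$, so Fact~\ref{fact:tame} gives
\[(K,w)\preceq(K',w')\qquad\text{and}\qquad(K,w)\preceq(K',w'').\]
An $\Lr$-formula with parameters from $K$ defining $\OO_w$ would therefore define both $\OO_{w'}$ and $\OO_{w''}$ in $K'$. Hence $w$ is not definable.
\end{proof}

\subsection{The full pictures}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications in \eqref{eq:square} hold in each of the classes.

(A) In $\KK_{0,0}$, \Peh\ implies \Pdef\ by Proposition~\ref{prp:eh.def}, and hence \Pzdef\ by Theorem~\ref{thm:criterion}. The other two arrows cannot be reversed, by Example~\ref{ex:def} and Proposition~\ref{prp:nodef}.

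(B) By Corollary~\ref{cor:mixed}, every field in $\KK_{0,p}$ satisfies \Peh\ and \Ph. So \Pdef\ implies \Pzdef\ by Theorem~\ref{thm:criterion}. The middle arrow cannot be reversed, by Proposition~\ref{prp:nodef}.

(C) Any implication missing from \eqref{eq:square} would, together with the arrows of \eqref{eq:square}, yield either $\Pdef\Rightarrow\Peh$ or $\Peh\Rightarrow\Pdef$. The first fails by (A), and the second by (B).
\end{proof}

\end{document}
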